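\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\M}{\mathsf M}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\MI}{MI}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{thKT}{Theorem KT}
\newtheorem*{thB}{Theorem BGSV}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{question}{Question}[section]

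\begin{document}

\title{Diophantine approximation in Kleinian groups:\\ Khintchine's law for weakly decaying measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a lattice acting on $(d+1)$-dimensional hyperbolic space and let $\mu$ be a weakly absolutely $\alpha$-decaying measure on the sphere at infinity. Beresnevich, Ghosh, Simmons \& Velani showed that the $\psi$-approximable points are $\mu$-null when $\sum\psi(r)^\alpha r^{\alpha-1}$ converges. Under the same hypothesis we prove the full Khintchine law, with $d$ in place of $\alpha$ and with its divergence half, for all M\"obius images of $\mu$ outside an exceptional set whose dimension we bound optimally. For $\alpha\le d-1$ this set has codimension at least $\lceil\alpha\rceil+2$, and the exceptional translations have dimension at most $d-1$. No nondegeneracy, self-similarity or arithmeticity is assumed.
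\end{abstract}

\section{The setup and main results}

Since the work of Patterson \cite{Pat}, the approximation of real numbers by rationals has been understood as one instance of the approximation of limit points of a Kleinian group by an orbit. We ask how much of the resulting metric theory remains true when the point to be approximated is drawn from a singular measure.

Let $\M$ be the group of orientation-preserving M\"obius transformations of the unit ball $B^{d+1}$, $d\ge1$, and put
\[
D:=\dim\M=\tfrac12(d+1)(d+2).
\]
Write $o$ for the centre of the ball and $\rho$ for the hyperbolic metric. Let $G\subseteq\M$ be a nonelementary, geometrically finite Kleinian group with limit set $\Lambda\subseteq S^d$, and let $L_g:=|g'(o)|^{-1}$, which is comparable to $e^{\rho(o,g(o))}$. Except where we say otherwise, $G$ is of the first kind, that is, a lattice. We call $y\in\Lambda$ \emph{distinguished} if it is a parabolic fixed point or, when $G$ has none, a hyperbolic fixed point. For a decreasing function $\psi:\R^+\to\R^+$ let
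\[
W_y(\psi):=\{\xi\in\Lambda:\ |\xi-g(y)|<\psi(L_g)\text{ for infinitely many }g\in G\}.
\]

\subsection{A Khintchine-type theorem and decaying measures}

We say that a probability measure $\mu$ on $S^d$ \emph{obeys Khintchine's law} if, for every distinguished $y$ and every decreasing $\psi$,
\begin{equation}\label{law}
\mu(W_y(\psi))=
\begin{cases}
0&\text{if }\ \sum_{r=1}^\infty\psi(r)^d\,r^{d-1}<\infty,\\[1ex]
1&\text{if }\ \sum_{r=1}^\infty\psi(r)^d\,r^{d-1}=\infty.
\end{cases}
\end{equation}
The following result originates in \cite{Pat,Sul82}. In this form it is proved in \cite[\S10.3]{BDV}.

\begin{thKT}
For every lattice $G$, normalised Lebesgue measure on $S^d$ obeys Khintchine's law.
\end{thKT}

Beresnevich, Ghosh, Simmons \& Velani \cite{BGSV} began the study of other measures. Given $\alpha>0$, a probability measure $\mu$ is \emph{weakly absolutely $\alpha$-decaying} if there are $C,r_0>0$ with
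\begin{equation}\label{decay}
\mu(B(x,\ep r))\le C\ep^\alpha\mu(B(x,r))\qquad(x\in\supp\mu,\ \ r<r_0,\ \ 0<\ep\le1).
\end{equation}
This forces $\alpha\le d$, and $\mu$ has no atoms. Every Ahlfors regular measure qualifies, including arc length on a circle. Their Theorem 2 reads as follows.

\begin{thB}
Let $G$ be nonelementary and geometrically finite, let $y$ be distinguished, and let $\mu$ be a weakly absolutely $\alpha$-decaying measure on $\Lambda$. If $\sum_{r=1}^\infty\psi(r)^\alpha r^{\alpha-1}<\infty$, then $\mu(W_y(\psi))=0$.
\end{thB}

For $\psi(r)=r^{-1}(\log r)^{-s}$ this covers $s>1/\alpha$, whereas \eqref{law} decides every $s$ and has its threshold at $1/d$. The closest results on the complete law, and on the equidistribution behind it, use additional structure.

\begin{itemize}
\item \emph{Manifolds.} In the classical setting, see Beresnevich \& Yang \cite{BY} and the references there. On hyperbolic manifolds, Shah \cite{Shah} proved that analytic curves lying in no proper subsphere equidistribute under the geodesic flow.
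\item \emph{Self-similar measures.} Following Khalil \& Luethi \cite{KL}, B\'enard, He \& Zhang \cite{BHZ1,BHZ2} proved the classical Khintchine theorem for irreducible self-similar measures. Shao \cite{Shao} extended it to their images under nonsingular maps with H\"older derivative.
\item \emph{Random walks.} B\'enard \& He \cite{BH} showed that a Zariski dense random walk on a finite volume quotient of a simple Lie group equidistributes exponentially fast from an initial distribution of positive dimension.
\end{itemize}

A measure satisfying \eqref{decay} need have no such structure. It may lie in a circle, or resemble different circles at different places and scales. It may also violate \eqref{law}, as an example in \cite[\S4]{BGSV} shows.

\subsection{The exceptional positions of a measure}

We show that such a violation requires $\mu$ to be in a very special position relative to $G$. Let
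\[
E(\mu):=\{h\in\M:\ h_*\mu\text{ does not obey Khintchine's law}\}.
\]
Thus one set accounts for all $y$ and all $\psi$. Identify $S^d$ with $\R^d\cup\{\infty\}$ by stereographic projection, and let $n_v\in\M$ be the translation $z\mapsto z+v$. Dimension always means Hausdorff dimension.

\begin{theorem}\label{main}
Let $G$ be a lattice and let $\mu$ be weakly absolutely $\alpha$-decaying.
\begin{itemize}
\item[\rm(i)] If $\alpha\le d-1$, then
\[
\dim E(\mu)\le D-\lceil\alpha\rceil-2
\qquad\text{and}\qquad
\dim\{v\in\R^d:\ hn_v\in E(\mu)\}\le d-1\quad\text{for all }h\in\M.
\]
\item[\rm(ii)] If $\alpha>d-1$, then $\dim E(\mu)=0$.
\end{itemize}
\end{theorem}

The main assertion is (i), where $\mu$ may be degenerate. Part (ii) completes the range of $\alpha$. The codimension is at least three however small $\alpha$ may be, and it does not depend on the spectral gap of $G$. The bounds are best possible for every $d$ and $\alpha$.

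\begin{theorem}\label{sharp}
Let $0<\alpha\le d-1$. Suppose that the stabiliser in the lattice $G$ of some hyperplane of $B^{d+1}$ acts on it as a lattice. Let $\mu$ be normalised Lebesgue measure on a flat $\lceil\alpha\rceil$-dimensional disc in $\R^d$. Then both inequalities in Theorem \ref{main}(i) are equalities, the second for a suitable $h$.
\end{theorem}

The hypothesis on $G$ holds, for instance, for the integer Lorentz groups and the Bianchi groups. The bound for translations comes from a criterion which applies to any family of M\"obius maps. From now on put
\[
k:=\lceil\alpha\rceil,\qquad
\tau:=\begin{cases}d-1&\text{if }k<d,\\0&\text{if }k=d.\end{cases}
\]

\begin{theorem}\label{crit}
Let $G$ and $\mu$ be as in Theorem \ref{main} and let $\nu$ be a Borel probability measure on $\M$. Suppose that for $\mu$-almost every $\xi$, the image of $\nu$ under $h\mapsto h(\xi)$ vanishes on all sets of dimension at most $\tau$. Then $h_*\mu$ obeys Khintchine's law for $\nu$-almost every $h$.
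\end{theorem}

For the remaining groups in Theorem BGSV, the measure leaves the limit set altogether.

\begin{theorem}\label{second}
Let $G$ be geometrically finite and of the second kind. Then $h_*\mu(\Lambda)=0$ for all $h$ outside a set satisfying the bounds of Theorem \ref{main}, and for $\nu$-almost all $h$ if $\nu$ is as in Theorem~\ref{crit}.
\end{theorem}

\begin{rem}
If the lattice $G$ has cusps and $h\notin E(\mu)$, then Sullivan's logarithm law \cite{Sul82} holds, with its usual constant $1/d$, for $h_*\mu$-almost every direction. This follows from \eqref{law} as in \cite[\S4.2]{BGSV}.
\end{rem}

\begin{rem}
Here is the idea of the proof. Choose $h$ at random and follow the geodesic towards $h(\xi)$. At most times and scales, the expanding coordinate of the resulting random frame is nearly independent of the other coordinates. Replacing $\xi$ by a neighbour shears the coordinates, and independence can survive this only if the expanding coordinate is smoothly distributed in the directions of the shear. So either it is smooth in all directions, or the other coordinates satisfy linear relations. Counting these relations gives the numbers $d-1$ and $k+2$.

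Several ingredients have well-known ancestors. The near independence is a finitary form of the product structure of Ledrappier \& Young \cite{LY} and Barreira, Pesin \& Schmeling \cite{BPS}. Its combination with a shear recalls the exponential drift of Benoist \& Quint \cite{BQ}. Lemma \ref{inverse} is a variant of Hochman's inverse theorem \cite{Hoch}, whose proof also uses the central limit theorem. Passing from high dimension to equidistribution by a spectral gap is the last phase of the method of \cite{BHZ1,BH}. Sharp projection theorems for uniformly perfect measures of directions, a hypothesis akin to \eqref{decay}, were recently obtained by Orponen \& Shmerkin \cite{OS} and Cohen, Shmerkin, Wang \& Zakharov \cite{CSWZ}. Our argument does not appeal to a projection theorem.
\end{rem}

\section{Preliminaries}

\noindent{\sl Notation.} We use $\ll$, $\gg$, $\asymp$ and $O(\cdot)$ in the usual way. The pair $(h,\xi)$ will range over a relatively compact subset of $\M\times\R^d$, and implied constants may depend on this set, on $G$ and on the measures. Logarithms are to base $2$. Distance on $S^d$ is written $|\cdot|$ and Euclidean norms are written $\|\cdot\|$. For a vector $z$ we let $[z]_i$ be the lower corner of the dyadic cube of side $2^{-i}$ containing $z$.

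\subsection{The frame bundle}

We pass to the upper half-space, with $o=(0,1)$. Let $a_t(z):=2^{-t}z$, let $X:=G\backslash\M$, and put
\[
x_t=x_t(h,\xi):=Ghn_\xi a_t\in X .
\]
The points $hn_\xi a_t(o)=h(\xi,2^{-t})$ trace a geodesic ray ending at $h(\xi)$.

The Lie algebra of $\M$ consists of the vector fields
\[
w(z)=u+Az+q_z(b),\qquad q_z(b):=2(b\cdot z)z-\|z\|^2b,
\]
where $u,b\in\R^d$ and $A\in\R I\oplus\mathfrak{so}(d)$, a space of dimension $D-2d$. The linear map $q_z$ is $\|z\|^2$ times an orthogonal map. We have
\begin{equation}\label{ad}
\exp(w)\,n_va_t=n_va_t\exp(w'),\qquad w'(z)=2^tw(v+2^{-t}z).
\end{equation}
In particular, flowing for time $t$ changes a displacement $(u,A,b)$ into $(2^tu,A,2^{-t}b)$. For small $w$ and bounded $z$, Gronwall's inequality gives
\begin{equation}\label{gron}
|\exp(w)(z)-z|\asymp\|w(z)\|.
\end{equation}

Give $\M$ a left-invariant Riemannian metric and $X$ the quotient metric. Put $\hgt(Gg):=\min_{\gamma\in G}\rho(o,\gamma g(o))$. The injectivity radius of $X$ at $x$ is $\gg e^{-\hgt(x)}$. Let $\cP_s$ be the partition of $X$ into the Voronoi cells of a maximal $2^{-s}$-separated set. Where the injectivity radius is much larger than $2^{-s}$, cells have volume $\asymp2^{-Ds}$ and a ball of radius $O(2^{-s})$ meets $O(1)$ of them.

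When $G$ is a lattice, let $m_X$ be the invariant probability measure on $X$. The measure of $\{\hgt>a\}$ decays exponentially in $a$. For a function $f$ on $X$, let $\|f\|$ be the sum of its supremum norm and its Lipschitz constant. Exponential mixing states that for some $\kappa_0>0$ and all $g\in\M$,
\begin{equation}\label{mix}
\Big|\int f_1(x)f_2(xg)\,dm_X-m_X(f_1)m_X(f_2)\Big|\ll e^{-\kappa_0\rho(o,g(o))}\|f_1\|\,\|f_2\|.
\end{equation}
See \cite[\S3]{KM} for smooth functions. The Lipschitz case follows by convolution with a bump function.

\subsection{Consequences of decay}

On bounded subsets of $\R^d$, inequality \eqref{decay} holds for Euclidean balls of bounded radius, with a different constant. The first lemma applies to groups of either kind. Its proof is the disjointness argument behind Theorem BGSV.

\begin{lemma}\label{cusp}
For all $t,a\ge0$ we have $\mu\{\xi:\ h(\xi)\in\Lambda,\ \hgt(x_t)>a\}\ll e^{-\alpha a/2}$.
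\end{lemma}

\begin{proof}
We may take $a$ large. The ray towards $h(\xi)\in\Lambda$ stays within bounded distance of the convex hull of $\Lambda$. By geometric finiteness, $h(\xi,2^{-t})$ therefore lies at depth at least $a-O(1)$ in one of the disjoint standard horoballs of $G$ (see \cite[\S2.1]{BGSV}). Pull this horoball back by $h$, and let $p$ and $\eta$ be the base point and Euclidean diameter of the result. Since $(\xi,1)$ has depth at most $O(1)$, we have $p\ne\infty$ and $\eta\ll1$. With $r_p:=(2^{-t}\eta)^{1/2}$, the depth condition reads
\[
\|\xi-p\|^2+4^{-t}\ll e^{-a}r_p^2 .
\]
Thus $B(p,r_p/2)\times\{2^{-t}\}$ lies in the horoball, and the balls $B(p,r_p/2)$ that arise are disjoint. By \eqref{decay}, the points $\xi$ attached to a given $p$ have measure $\ll e^{-\alpha a/2}\mu(B(p,r_p/2))$. Now sum over $p$.
\end{proof}

Fix $\lambda\in(0,1)$. For a bounded set $Z\subseteq\R^d$ and $0<r<1$, let $Z[r]$ be the set of $z\in Z$ such that $Z\cap B(z,r)$ does not lie in the $\lambda r$-neighbourhood of any affine $(k-1)$-plane. If $z\in Z[r]$, a greedy choice gives vectors $e_1,\dots,e_k$ with
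\begin{equation}\label{frame}
z+re_j\in Z,\qquad\lambda\le\|e_j\|\le1,\qquad\|e_1\wedge\dots\wedge e_k\|\ge\lambda^k .
\end{equation}

\begin{lemma}\label{spread}
{\rm(a)} If $Z\subseteq\supp\mu$ and $Z'\subseteq Z\setminus Z[r]$, then $\mu(Z')$ is at most $O(\lambda^{\alpha-k+1})$ times the measure of the $2r$-neighbourhood of $Z'$.

{\rm(b)} Let $k=d$ and suppose that $Z[r][\lambda]\neq\emptyset$. If a polynomial $p$ of degree at most two, with coefficients $O(1)$, is $O(r^2)$ on $Z$, then its coefficients are $O(\lambda^{-2d-1}r)$.
\end{lemma}

\begin{proof}
(a) For $z\in Z'$, the set $Z\cap B(z,r)$ is covered by $O(\lambda^{1-k})$ balls of radius $\lambda r$ centred in it. Each has measure $\ll\lambda^\alpha\mu(B(z,2r))$. Sum over a maximal $r$-separated subset of $Z'$.

(b) By \eqref{frame} and Taylor's formula, $\nabla p=O(\lambda^{-d}r)$ on $Z[r]$. Applying \eqref{frame} again, at a point of $Z[r][\lambda]$, shows that the Hessian is $O(\lambda^{-2d-1}r)$.
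\end{proof}

\subsection{Information}

We identify discrete random variables with the partitions they generate. The \emph{information} $I(\cA|\cB)$ is the function equal to $-\log\PP(A|B)$ on $A\cap B$, for atoms $A\in\cA$ and $B\in\cB$. Its mean is the entropy $H(\cA|\cB)$. We write $\MI$ for mutual information and $\KL$ for relative entropy, and freely use their chain rules and Pinsker's inequality. The notation $\cA\prec\cB$ means that every atom of $\cB$ meets $O(1)$ atoms of $\cA$.

\begin{lemma}\label{info}
{\rm(a)} If, within an event $F$, every atom of $\cB$ meets at most $n$ atoms of $\cA$, then $\EE\,[1_F\,2^{I(\cA|\cB)}]\le n$.

{\rm(b)} If $\cB\prec\cB'$ and $\cA'\prec\cA\vee\cB'$, then $\EE\,2^{I(\cA'|\cB')-I(\cA|\cB)}\ll1$.

{\rm(c)} For probability vectors $p,q$ we have $\sum p_i|\log(p_i/q_i)|\le\KL(p\|q)+2$.
\end{lemma}

\begin{proof}
In (a), each pair of atoms $A,B$ contributes at most $\PP(B)$. In (b), each quadruple of intersecting atoms contributes at most $\PP(B')\PP(A|B)$. Sum over $A'$, $A$, $B$ and $B'$ in this order. For (c), note that $p_i\log(q_i/p_i)\le q_i$.
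\end{proof}

\section{An inverse theorem for nearly independent vectors}

Suppose that $U$ and $U+\Phi Y$ are both nearly independent of $Y$. The next lemma says that $U$ is then spread out in the directions in which $\Phi Y$ varies.

\begin{lemma}\label{inverse}
Fix $n\in\N$ and $C,\ep>0$. For every large $\ell$ there is $\ell_1$ such that the following holds for all large $N$. Let $(U,Y)$ take finitely many values in $\R^d\times\R^n$. Let $\cL\ni0$ be a finite set of linear maps $\R^n\to\R^d$ of norm at most $C$, with
\[
\MI([U+\Phi Y]_N\,;Y)\le\sqrt N\qquad(\Phi\in\cL).
\]
Then for all but $\ep N$ integers $i\in[\ell_1,N-3\ell]$ there are a subspace $V\subseteq\R^d$ and a vector $\bar Y$, both functions of $[Y]_i$, such that with probability at least $1-\ep$,
\begin{gather}
\dist(\Phi(Y-\bar Y),V)\le2^{-i-3\ell}\qquad\text{for all }\Phi\in\cL,\label{conc}\\
I\big([U]_{i'+\ell}\,\big|\,[U]_{i'},[Y]_{i'}\big)\ge(\dim V-\ep)\ell,\qquad\text{where }i':=i-\ell_1.\label{sat}
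\end{gather}
\end{lemma}

\begin{proof}
Choose from $\cL$ a basis $\Phi_1,\dots,\Phi_p$ of its span having maximal volume. Every element of $\cL$ is a combination of these with coefficients in $[-1,1]$. Put $\Phi_0:=0$. Given $i$, let $\bar Y:=\EE(Y|[Y]_i)$ and $Z:=2^i(Y-\bar Y)$, so that $Z$ is bounded. Let $\Sigma$ be the sum of the covariance matrices of $\Phi_1Z,\dots,\Phi_pZ$ given $[Y]_i$. Let $V$ be spanned by the eigenvectors of $\Sigma$ with eigenvalue at least $\eta$. If $1/\eta$ is a large integer, depending on $\ell$ and the fixed data, then Chebyshev's inequality gives \eqref{conc} with probability at least $1-\ep/2$.

We will choose $\ell_1$, then $\ell_2$, then $N$ large. By the chain rule,
\[
\sum_{i\ge0}\MI\big([Y]_{i+\ell_2};[U+\Phi_lY]_N\,\big|\,[Y]_i\big)\le\ell_2\sqrt N\qquad(0\le l\le p).
\]
So, after discarding $o(N)$ values of $i$, we have $i\le N-\ell_2$ and all $p+1$ terms with index $i$ are at most $N^{-1/4}$. Fix such an $i$.

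Put $M:=4^{\ell_1}/\eta$. Let $l_1,\dots,l_{2pM}$ be the word $0,1,0,2,\dots,0,p$ repeated $M$ times. Define a Markov chain starting from $(U_0,Y_0)=(U,Y)$ as follows. At step $j$, draw $(U_j,Y_j)$ from the law of $(U,Y)$, conditioned on $[Y]_i$ and $[U+\Phi_{l_j}Y]_N$ having their current values. Every $(U_j,Y_j)$ has the law of $(U,Y)$, the value of $[Y_j]_i$ never changes, and
\[
U_j-U_{j-1}=\Phi_{l_j}(Y_{j-1}-Y_j)+O(2^{-N}).
\]
By Pinsker's inequality, the law of $[Y_j]_{i+\ell_2}$ given the past differs from the law of $[Y]_{i+\ell_2}$ given $[Y]_i$ by $O(N^{-1/8})$ in expected total variation. Hence there is a coupling under which, outside an event of probability $O(MN^{-1/8})$,
\[
2^{i'}(U_{2pM}-U_0)=2^{-\ell_1}\sum_{a=1}^M\sum_{l=1}^p\Phi_l(Z_{a,l}-Z'_{a,l})+O(M2^{-\ell_2}).
\]
Here, given $(U_0,Y_0)$, the vectors $Z_{a,l},Z'_{a,l}$ are independent and have the law of $Z$ given $[Y]_i$. The central limit theorem holds uniformly for bounded summands. So for suitable $\ell_1$ and $\ell_2$, the conditional law of the right-hand side is within $2^{-\ell}$, in the Prokhorov metric, of the centred Gaussian with covariance $2\Sigma/\eta$. That Gaussian is the sum of a standard Gaussian on $V$ and an independent vector.

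Fix $[Y]_i$, which determines $[Y]_{i'}$ and $m:=\dim V$. The values of $2^{i'}U$ for which \eqref{sat} fails lie in a union of cubes of side $2^{-\ell}$, with at most $2^{(m-\ep)\ell}$ of them in each unit cube. Any translate of the standard Gaussian on $V$ gives the $2^{-\ell}$-neighbourhood of this union mass $O(2^{-\ep\ell})$, with a constant depending only on $d$. Since $(U_{2pM},Y_{2pM})$ has the law of $(U,Y)$, inequality \eqref{sat} fails with probability $O(2^{-\ep\ell}+2^{-\ell}+MN^{-1/8})$, which is at most $\ep/2$.
\end{proof}

\section{Non-concentration in the frame bundle}\label{noncon}

Let $\nu$ be a probability measure on $\M$, let $\PP:=\nu\times\mu$, and let $\Omega$ be a relatively compact Borel subset of $\M\times\R^d$. We assume that one of the following holds, uniformly in $(h,\xi)\in\Omega$ and $r>0$:
\begin{align}
\nu\{h':\ |h'(\xi)-h(\xi)|\le r\}&\ll r^\beta,\qquad\text{with }\beta>\tau;\tag{A}\\
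\nu(B(h,r))&\ll r^\beta,\qquad\text{with }\beta>D-k-2.\tag{B}
\end{align}
Fix a sufficiently small rational $\sigma>0$, and for $T\in\N$ put $R:=2\lfloor\sigma T\rfloor$. This section is devoted to the following statement.

\begin{proposition}\label{high}
For every $c\in(0,1]$ there is $\kappa>0$ with the following property. If $T$ is large and $B_\xi$ is a measurable family of sets, each a union of at most $2^{(D-c)R}$ cells of $\cP_R$, then
\[
\PP\big(\Omega\cap\{x_T\in B_\xi\}\big)\le2^{-\kappa T}.
\]
\end{proposition}

\subsection{Conditioning on a rare event}

Let $T\to\infty$ along a sequence of integers. Call events $\Omega_T\subseteq\Omega$ \emph{admissible} if
\[
\PP(\Omega_T)=2^{-o(T)}\qquad\text{and}\qquad\sup_{\Omega_T}\ \max_{0\le t\le2T}\hgt(x_t)=o(T).
\]
Given such events, we work on $\Omega_T$ with the measure $\QQ:=\PP(\,\cdot\,|\Omega_T)$, for which $\KL(\QQ\|\PP)=o(T)$. Let $P(s,t)$ be the cell of $\cP_s$ containing $x_t$. Unless another measure is indicated, \emph{$I$, $H$ and $\prec$ refer to the conditional law of $h$ given $\xi$}, and $H$ is then averaged over $\xi$.

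All scales $s$ below are at least $R/2$, so that $2^{-s}$ is far smaller than the injectivity radius. Thus $P(s,t)$ has at most $2^{Ds+o(T)}$ atoms, and each of them meets at most $2^{O(1+|s-s'|+|t-t'|)}$ atoms of $P(s',t')$. Moreover, for fixed $\ell$, large $T$ and any $r\ge0$,
\begin{equation}\label{cone}
P(s,t\pm r)\prec P(s+r,t),\qquad
P(s+r,t\pm\ell)\prec P(s+r,t)\vee P(s,t\pm(r+\ell)),
\end{equation}
with constants independent of $\ell$ and $r$, provided that the times lie in $[0,2T]$. The first relation is immediate from \eqref{ad}. For the second, with the plus sign, take two points with displacement $(u,A,b)=O(2^{-s-r})$ at time $t$. At time $t+r+\ell$ this has grown to at most $O(2^{\ell-s})$, so it still measures their distance in $X$. If that distance is $O(2^{-s})$, then $u=O(2^{-s-r-\ell})$, as required. For the minus sign, exchange $u$ and $b$.

We measure the information needed for three kinds of step:
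\begin{align*}
\gamma_+(s,t)&:=\ell^{-1}I\big(P(s,t+\ell)\,|\,P(s,t)\big),\\
\gamma_-(s,t)&:=\ell^{-1}I\big(P(s,t)\,|\,P(s,t+\ell)\big),\\
\gamma_*(s,t)&:=\ell^{-1}I\big(P(s+\ell,t)\,|\,P(s,t+\ell)\big).
\end{align*}
By Lemma \ref{info}(a), each of these satisfies
\begin{equation}\label{ui}
\EE[\gamma1_F]\ll\QQ(F)+1/\ell\qquad\text{for every event }F.
\end{equation}
Also
\begin{equation}\label{balance}
H(P(s,t+\ell))-H(P(s,t))=\ell\,\EE[\gamma_+(s,t)-\gamma_-(s,t)].
\end{equation}

\subsection{The structure at a typical time and scale}

Given $\ep$, $\ell$ and $\ell_0$, say that $(s,t)$ is \emph{regular} at a point of $\Omega_T$ if both of the following hold there:
\begin{gather}
\gamma_-(s,t)\le\gamma_+(s-\ell_0,t)+\ep,\label{R1}\\
\gamma_+(s-\ell_0,t)<d-\ep\quad\Longrightarrow\quad\gamma_-(s,t)\le\tau+\ep\ \text{ and }\ \gamma_*(s,t)\le D-k-2+\ep.\label{R2}
\end{gather}

\begin{proposition}\label{local}
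Let $\Omega_T$ be admissible and $\ep>0$. For every large $\ell$ there is $\ell_0$ such that, for large $T$,
\[
\sum_{s=R}^T\sum_{t=0}^T\QQ\big((s,t)\text{ is not regular}\big)\le\ep T^2 .
\]
\end{proposition}

\begin{proof}
It suffices to prove this with $O(\ep)$ in place of $\ep$ throughout. Choose, in this order, a small dyadic number $\lambda$, a large $\ell$, the integer $\ell_1$ of Lemma \ref{inverse}, and a large $N$. Then let $T\to\infty$. ``On average'' refers to the pairs $(s,t)$ in the sum. Constants in $O(\cdot)$ do not depend on these parameters unless indicated.

\medskip\noindent\emph{Step 1: a linear model.} Take a translate of the dyadic grid in $\R^d$. Let $Q$ be its cube of side $2^{-t}$ containing $\xi$, let $z_Q$ be the lower corner, and put $v:=2^t(\xi-z_Q)\in[0,1)^d$. Let $\mu^Q$ be the law of $v$ under $\mu(\,\cdot\,|Q)$. By averaging over translates, choose the grid so that on average $v$ lies within $2\lambda$ of the boundary of the unit cube with $\QQ$-probability $O(\lambda)$.

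Put $\bar x:=x_t(h,z_Q)$, so that $x_t=\bar xn_v$. Let $\cC$ record $Q$ and the cell of $\cP_s$ containing $\bar x$. If $x^\circ$ is the centre of that cell, write $\bar x=x^\circ\exp(2^{-s}w)$ with $w=O(1)$. Both $\cC$ and $w$ are functions of $(h,Q)$. Let $\hat w:=[w]_N$ and $\hat v:=[v]_N$. Let $Y$ be the $(A,b)$-part of $\hat w$, and put $U_v:=\hat w(\hat v)$.

For two points with the same $\xi$ and $\cC$, and with fields $w,w'$, formula \eqref{ad} shows that the displacement at time $t$ is
\begin{equation}\label{lin}
2^{-s}(w'-w)(v+\cdot\,)+O(2^{-2s}).
\end{equation}
The error is negligible because $N$ is fixed and $s\to\infty$. All relations $\prec$ in this proof are read off from \eqref{ad} and \eqref{lin}.

\medskip\noindent\emph{Step 2: the model hardly depends on $\xi$.} Let $\theta$ be the $\QQ$-law of $\hat w$ given $\cC$ alone, and write $I_\theta$ for information computed with $\theta$, treating $v$ as a parameter. Let $\tilde\QQ$ be the law under which $(\cC,\hat w)$ is distributed as before, and $v$ is then drawn independently from $\mu^Q$.

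Apply the chain rule along each residue class of $t$ modulo $N$. It shows that the expected relative entropies of the law of $\hat v$ given $(h,Q)$, with respect to its law under $\mu^Q$, have sum over $t$ at most $N\KL(\QQ\|\PP)=o(T)$. Therefore
\begin{equation}\label{tv}
\text{the laws of $(\cC,\hat w,\hat v)$ under $\QQ$ and $\tilde\QQ$ differ on average by $o(1)$ in total variation.}
\end{equation}

Next, for fixed $t$ put $\phi(s):=\MI(\cC;\xi\,|\,Q)$. Then $0\le\phi(s)\le\MI(h;\xi)\le\KL(\QQ\|\PP)=o(T)$. Given $Q$, the cell of $\cP_{s+N}$ containing $\bar x$ determines $(\cC,\hat w)$ up to $O(1)$ choices, so
\[
\MI(\hat w;\xi\,|\,\cC)\le\phi(s+N)-\phi(s)+O(1).
\]
The right-hand side is $O(1)$ on average. By Lemma \ref{info}(c), for any function $\cA$ of $(\hat w,\hat v)$,
\begin{equation}\label{swap}
\EE\,\big|I(\cA|\cC)-I_\theta(\cA)\big|=O(1)\quad\text{on average.}
\end{equation}

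\medskip\noindent\emph{Step 3: near independence.} Put $e(s,t):=H(P(s,t+N)|P(s,t))$, so that $0\le e(s,t)\ll N$. We have
\begin{gather*}
P(s,t)\prec\cC,\qquad[U_v]_N\prec P(s,t+N)\vee\cC,\\
\cC\vee Y\prec P(s+N,t-N),\qquad P(s+N,t)\prec[U_v]_N\vee P(s+N,t-N).
\end{gather*}
For $t\ge N$, Lemma \ref{info}(b) therefore gives
\[
H([U_v]_N|\cC)-H([U_v]_N|\cC,Y)\le e(s,t)-e(s+N,t-N)+O(1).
\]
The right-hand side telescopes, and so is $O(1)$ on average. By \eqref{swap} we may use $I_\theta$ on the left. By \eqref{tv} we may then take expectations with respect to $\tilde\QQ$: the functions concerned are dominated by $-\log\theta(\hat w)$, which is uniformly integrable since $\hat w$ takes $O_N(1)$ values. We conclude that
\begin{equation}\label{indep}
\EE\int\MI_\theta([U_v]_N;Y)\,d\mu^Q(v)=O(1)\quad\text{on average.}
\end{equation}

\medskip\noindent\emph{Step 4: applying the inverse theorem.} Given $\cC$, define
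\[
\cV:=\{v'\in[0,1)^d\cap\supp\mu^Q:\ \MI_\theta([U_{v'}]_N;Y)\le\sqrt N\},\qquad\cV':=\cV[2^{-\ell}],\qquad\cV'':=\cV'[\lambda].
\]
Use \eqref{indep}, and apply Lemma \ref{spread}(a) twice to the points at distance more than $2\lambda$ from the boundary. This gives $\tilde\QQ(v\notin\cV'')\ll N^{-1/2}+\lambda+\lambda^{\alpha-k+1}\ll\ep$ on average.

Suppose that $\hat v=[v_0]_N$ for some $v_0\in\cV''$. For $v'\in\cV$, the difference $U_{v'}-U_v$ is a linear function of $Y$ of bounded norm. So Lemma \ref{inverse} applies to $(U_v,Y)$ under $\theta$, with these linear maps. For $0\le i\le N$, let $F_i$ be the event that $\hat v$ is of this kind, that $i$ is one of the indices supplied by the lemma, and that \eqref{conc} and \eqref{sat} hold. This event is determined by $(\cC,\hat w,\hat v)$. By \eqref{tv}, $\QQ(F_i)\ge1-O(\ep)$ on average over $s$, $t$ and $i$.

Put $m:=\dim V$, $s':=s+i+\ell$ and $\ell_0:=\ell+\ell_1$, so that $s'-\ell_0=s+i'$. With $\cB:=\cC\vee[U_v]_{i'}\vee[Y]_{i'}$ we have $P(s+i',t)\prec\cB$ and $[U_v]_{i'+\ell}\prec\cB\vee P(s+i',t+\ell)$. So \eqref{sat}, \eqref{swap} and Lemma \ref{info}(b) show that on $F_i$,
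\begin{equation}\label{lower}
\gamma_+(s'-\ell_0,t)\ge m-2\ep,
\end{equation}
outside an event of average probability $O(1/(\ep\ell))$.

\medskip\noindent\emph{Step 5: counting.} In this step constants may depend on $\lambda$. Fix $\xi$ and an atom of $P(s',t+\ell)$. Fix also one of the $O(1)$ values that $(\cC,[Y]_i)$ takes on this atom. For two points of $F_i$ with these data, write
\[
2^i(w'-w)(v_0+z)=u+Az+q_z(b).
\]
Then $u=O(2^{-2\ell})$, $A=O(2^{-\ell})$ and $b=O(1)$. By \eqref{conc},
\begin{equation}\label{rel}
\dist(Az+q_z(b),V)\ll2^{-3\ell}\qquad(z\in\cV-v_0).
\end{equation}
Keep the first point fixed. The atoms of $P(s',t)$ and of $P(s'+\ell,t)$ containing the second are determined, up to $O(1)$ choices, by the values of $(A,b)$ to precision $2^{-\ell}$ and $2^{-2\ell}$ respectively.

Since $v_0\in\cV''$, relation \eqref{rel} holds for some $z_0$ with $\|z_0\|\ge\lambda^2$. Hence $b$ lies within $O(2^{-\ell})$ of the subspace $q_{z_0}^{-1}V$. So there are $O(2^{m\ell})$ choices of $b$ to precision $2^{-\ell}$, and $O(2^{m\ell})$ atoms of $P(s',t)$.

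Now suppose that $m<d$, and take a unit vector $\omega\perp V$. Since $v_0\in\cV'$, we may use \eqref{rel} with $z=2^{-\ell}e_j$, where the $e_j$ are as in \eqref{frame}. This gives
\[
\omega\cdot Ae_j=-2^{-\ell}\,\omega\cdot q_{e_j}(b)+O(2^{-2\ell})\qquad(1\le j\le k).
\]
The map $A\mapsto A^{\mathsf T}\omega$ is onto $\R^d$, so these are $k$ uniformly independent conditions on $A$. Given $b$ to precision $2^{-\ell}$, they leave $O(2^{(D-2d-k)\ell})$ choices of $A$ to precision $2^{-2\ell}$. Given these, \eqref{rel} at $z_0$ leaves $O(2^{m\ell})$ choices of $b$ to precision $2^{-2\ell}$. The number of atoms of $P(s'+\ell,t)$ is therefore
\[
\ll2^{(2m+D-2d-k)\ell}\le2^{(D-k-2)\ell}.
\]

Finally suppose that $m<d=k$. Apply Lemma \ref{spread}(b) to $p(z)=\omega\cdot(Az+q_z(b))$, with $r=2^{-\ell}$. The Hessian of $p$ maps $\omega$ to $2b$. So $b=O(2^{-\ell})$, and there are only $O(1)$ atoms of $P(s',t)$.

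Apply Lemma \ref{info}(a) to each event $F_i\cap\{\dim V=m\}$. Outside probability $O(2^{-\ep\ell})$ we obtain $\gamma_-(s',t)\le m+\ep$ and, if $m<d$, both conclusions of \eqref{R2} at $(s',t)$. Together with \eqref{lower}, this shows that $(s',t)$ is regular with $3\ep$ in place of $\ep$. The shift from $s$ to $s'$ affects only $O(NT)$ pairs, and the proposition follows.
\end{proof}

\subsection{Proof of Proposition \ref{high}}

Suppose that the proposition is false. Then $\PP(\Omega\cap\{x_T\in B_\xi\})=2^{-o(T)}$ along a sequence of $T$. Discard the points at which $\hgt(x_t)>\eta_TT$ for some integer $t\le2T$. By Lemma \ref{cusp}, if $\eta_T\to0$ slowly enough then what remains is an admissible sequence $\Omega_T$. For it, and for any admissible sequence of subevents,
\begin{equation}\label{final}
H(P(R,T))\le(D-c)R .
\end{equation}
Below, $\ep$ is small in terms of $\sigma$ and $c$, and $\ell$ is large in terms of $\ep$.

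\medskip\noindent\emph{Step 1: the concentration was present at all earlier times.} Let $0\le t_0\le T$. Sum \eqref{balance} over $t_0\le t<T$, divide by $\ell$, and average over $R\le s\le R+\sqrt\ep\,T$. The left-hand side becomes $H(P(R,T))-H(P(R,t_0))+O(\sqrt\ep\,T)$. By \eqref{R1}, \eqref{ui} and Proposition \ref{local}, the right-hand side is at least $-O(\sqrt\ep\,T)$. As $\ep$ is arbitrary, \eqref{final} gives
\begin{equation}\label{early}
H(P(R,t_0))\le(D-c)R+o(T).
\end{equation}

We claim that $F:=\{I(P(R,t_0))>(D-c/2)R\}$ has probability $o(1)$, uniformly in $t_0$. If not, these events are admissible along a subsequence. Conditioning on $F$ lowers the information by at most $-\log\QQ(F|\xi)$, whose mean over $F$ is at most $-\log\QQ(F)=O(1)$. This contradicts \eqref{early} for the new sequence. Hence, with probability $1-o(1)$, the point $x_{t_0}$ lies in a union $B'_\xi$ of at most $2^{(D-c/2)R}$ cells of $\cP_R$.

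\medskip\noindent\emph{Step 2: the expanding coordinate is often thin.} Put $J:=C_0R$, where $C_0\ge2$ is an integer with $\kappa_0C_0\ge D+3$. Fix $t\le T-J$. If $x^\circ$ is the centre of $P(R,t)$, write
\[
x_t=x^\circ n_u\,g_1,\qquad g_1(0)=0,
\]
where $u$ and the distance from $g_1$ to the identity are $O(2^{-R})$. Let $\cU_j:=P(R,t)\vee[u]_{R+j}$ for $0\le j\le J$. These partitions increase with $j$. By \eqref{ad}, $x_{t+j}$ is within $O(2^{-R})$ of $x^\circ n_ua_j$, and so
\begin{equation}\label{U}
P(R,t+j)\prec\cU_j\prec P(R+j,t).
\end{equation}

Take $B'_\xi$ from Step 1, with $t_0=t+J$, and fix $x^\circ$. To each value of $[u]_{R+J}$ compatible with $x_{t+J}\in B'_\xi$, attach the set of all $x^\circ n_ug_1$ with this value of $[u]_{R+J}$ and with $g_1$ within $2^{-R}$ of the identity. These sets are disjoint and have volume $\asymp2^{-DR-dJ}$. They lie within $O(2^{-R})$ of $x^\circ$, and $a_J$ moves them to within $O(2^{-R})$ of $B'_\xi$. By \eqref{mix}, applied to cut-off functions of norm $O(2^R)$, their total volume is
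\[
\ll2^{-DR}2^{-cR/2}+2^{2R-\kappa_0J}\ll2^{-DR-cR/2}.
\]
So there are $O(2^{dJ-cR/2})$ of them. By Lemma \ref{info}(a), with $c_1:=c/(6C_0)$,
\begin{equation}\label{thin}
I(\cU_J|\cU_0)\le(d-2c_1)J\qquad\text{with probability }1-o(1),\text{ uniformly in }t.
\end{equation}

Call $j\in[0,J-\ell]$ \emph{thin} if $I(\cU_{j+\ell}|\cU_j)\le(d-c_1)\ell$. The sum of these informations over all $j$ is at most $\ell\,I(\cU_J|\cU_0)$. So whenever the inequality in \eqref{thin} holds, at least $c_1J/d$ indices are thin.

Let $0\le r\le t$. By \eqref{cone}, \eqref{U} and Lemma \ref{info}(b),
\[
\gamma_+(R+j+r,t-r)\le\ell^{-1}I(\cU_{j+\ell}|\cU_j)+\ep
\]
outside an event of probability $O(2^{-\ep\ell})\le\ep$. Put $s_{j,r}:=R+j+r+\ell_0$. By \eqref{R2}, outside that event, if $j$ is thin and $(s_{j,r},t-r)$ is regular, then
\begin{equation}\label{along}
\gamma_-(s_{j,r},t-r)\le\tau+\ep,\qquad\gamma_*(s_{j,r},t-r)\le D-k-2+\ep.
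\end{equation}

\medskip\noindent\emph{Step 3: a contradiction under {\rm(A)}.} Put $S:=2J$ and let $S\le t\le T-S$. For each $j$ take $r:=\lfloor(S-R-j-\ell_0)/2\rfloor$, so that $s_{j,r}+r\in\{S-1,S\}$. By Lemma \ref{info}(b) and \eqref{cone} with the minus sign,
\[
\gamma_-(S,t)\le\gamma_-(s_{j,r},t-r)+\ep
\]
outside an event of probability at most $\ep$. Summing over the thin indices and using \eqref{along}, we get
\[
\QQ\big(\gamma_-(S,t)>\tau+2\ep\big)\le o(1)+\frac d{c_1J}\sum_j\Big(2\ep+\QQ\big((s_{j,r},t-r)\text{ is not regular}\big)\Big).
\]
The map $(j,t)\mapsto(s_{j,r},t-r)$ is at most two-to-one. Sum over $t$ and apply Proposition \ref{local} and \eqref{ui}. Since $H(P(S,t))\ll S$ for all $t$, identity \eqref{balance} yields
\begin{equation}\label{rate}
\sum_{t<T}\EE\gamma_+(S,t)=\sum_{t<T}\EE\gamma_-(S,t)+O(S)\le\big(\tau+O(\sigma)+O_{\sigma,c}(\ep)\big)T.
\end{equation}

For $0\le a<\ell$, let $\cA_a$ be the join of the $P(S,t)$ with $0\le t<T+\ell$ and $t\equiv a\pmod\ell$. By the chain rule, $H(\cA_a)$ satisfies the upper bound in \eqref{rate} for some $a$.

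On the other hand, an atom of $\cA_a$ confines $h$ to $O(1)$ balls of radius $O(2^{\ell-S})$. Take two points of the atom in one such ball, and write $h'n_\xi=hn_\xi\exp(w)$. By induction along the progression, the displacement obtained from $w$ by \eqref{ad} stays below the injectivity radius and is $O(2^{-S})$ at each of its times. So $w(0)=O(2^{-T})$, and \eqref{gron} gives $|h'(\xi)-h(\xi)|\ll2^{-T}$. By (A), each atom has $\nu$-measure $O(2^{-\beta T})$. Since
\begin{equation}\label{dens}
\EE\big[1/\PP(\Omega_T|\xi)\big]\le1/\PP(\Omega_T)=2^{o(T)},
\end{equation}
it follows that $H(\cA_a)\ge\beta T-o(T)$. As $\beta>\tau$, this is a contradiction for small $\sigma$ and $\ep$.

\medskip\noindent\emph{Step 4: a contradiction under {\rm(B)}.} Take $t:=\lfloor T/2\rfloor$. By \eqref{along}, \eqref{ui} and Proposition \ref{local},
\[
\EE\sum_{j\text{ thin}}\ \sum_{r=0}^t\big(\gamma_*(s_{j,r},t-r)-(D-k-2)\big)^+\ll\ep T^2 .
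\]
So with probability at least $1/2$ there is a $j$ for which the inner sum is $O_{\sigma,c}(\ep T)$. For this $j$ put $f(r):=I(P(s_{j,r},t-r+\ell))$. By the definition of $\gamma_*$ we have $f(r+\ell)\le f(r)+\ell\gamma_*(s_{j,r},t-r)$, and hence
\[
\min_{t<r\le t+\ell}f(r)\le\max_{0\le r<\ell}f(r)+(D-k-2)t+O_{\sigma,c}(\ep T).
\]
The partitions on the right have $2^{O(J)}$ atoms. By Lemma \ref{info}(a), the maximum is $O(J)$ for all $j$ at once, with probability $1-o(1)$. The partitions on the left have time less than $\ell$ and scale greater than $t+R$, so by (B) their atoms have $\nu$-measure $O(2^{-\beta t})$. By \eqref{dens}, the minimum is at least $\beta t-\ep T$ with probability $1-o(1)$. Thus $\beta\le D-k-2+O(\sigma)+O_{\sigma,c}(\ep)$, which is again a contradiction. \qed

\section{Proof of Theorems \ref{main}, \ref{crit} \& \ref{second}}

Let $\cD_T$ be the partition of $\R^d$ into dyadic cubes of side $2^{-T}$. Call $(h,\xi)$ \emph{generic} if there are rationals $\sigma,\kappa\in(0,1/4)$ such that for all large $T$, with $T':=T+\lfloor\sigma T\rfloor$,
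\begin{equation}\label{generic}
\big|\EE_\mu\big(f(x_{T'})\,|\,\cD_T\big)(\xi)-m_X(f)\big|\le2^{-\kappa T}\|f\|\qquad\text{for all bounded Lipschitz }f.
\end{equation}
The generic pairs form a Borel set.

\subsection{From non-concentration to equidistribution}

\begin{lemma}\label{gen}
Under {\rm(A)} or {\rm(B)}, $\PP$-almost every pair in $\Omega$ is generic.
\end{lemma}

\begin{proof}
Put $n:=\lfloor\sigma T\rfloor=R/2$. The cubes $Q\in\cD_T$ with $\mu(3Q)>2^{\alpha n/4}\mu(Q)$ have total measure $O(2^{-\alpha n/4})$, so by the Borel--Cantelli lemma we may ignore them. For any other cube, \eqref{decay} shows that the rescaled measure $\mu^Q$ gives mass $O(2^{-\alpha n/4})$ to balls of radius $2^{-n/2}$.

For $x\in X$, let $\lambda_x$ be the law of $xn_va_n$ when $v$ has law $\mu^Q$. Note that $n_{v'}a_n=n_va_nn_{2^n(v'-v)}$. Expanding the square, and using \eqref{mix} when $\|v-v'\|\ge2^{-n/2}$, we find $c'>0$ with
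\[
\int|\lambda_x(f)-m_X(f)|^2\,dm_X(x)\ll2^{-c'n}\|f\|^2 .
\]
Let $\Delta_Q(x)$ be the supremum of $|\lambda_x(f)-m_X(f)|$ over $\|f\|\le1$. For small $\eta$, take a partition of unity $(\phi_i)$ on $X$ consisting of $\eta^{-O(1)}$ functions of norm $\eta^{-O(1)}$, such that $m_X(\phi_0)\le\eta$ and all other supports have diameter at most $\eta$. Then $\Delta_Q(x)\le4\eta+\sum_i|\lambda_x(\phi_i)-m_X(\phi_i)|$. Taking for $\eta$ a small power of $2^{-n}$ gives
\[
\int\Delta_Q\,dm_X\ll2^{-c_2n}\qquad\text{for some }c_2\in(0,1].
\]

The function $\Delta_Q$ is $O(2^n)$-Lipschitz. So the $O(2^{-R})$-neighbourhood of $Z_Q:=\{\Delta_Q>2^{-c_2n/2}\}$ has volume $O(2^{-c_2R/4})$. For $\xi=z_Q+2^{-T}v\in Q$, let $B_\xi$ be the union of the cells of $\cP_R$ which meet $Z_Qn_v\cap\{\hgt\le n/2\}$. For large $T$ there are at most $2^{(D-c_2/5)R}$ of them. By Proposition \ref{high}, Lemma \ref{cusp} and the Borel--Cantelli lemma, almost every pair in $\Omega$ has $x_T(h,z_Q)\notin Z_Q$ for all large $T$. This gives \eqref{generic}.
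\end{proof}

\subsection{From equidistribution to Khintchine's law}

\begin{lemma}\label{transfer}
If $(h,\xi)$ is generic for $\mu$-almost every $\xi$, then $h_*\mu$ obeys Khintchine's law.
\end{lemma}

\begin{proof}
Fix $y$ and $\psi$. We may assume that $\psi(r)\le1/r$ for large $r$. By monotonicity this is automatic if the series converges, and replacing $\psi(r)$ by $\min\{\psi(r),1/r\}$ preserves divergence.

\medskip\noindent\emph{A dictionary.} For a large constant $C_1=C_1(G,y)$ put
\[
A(r):=\{Gg_0:\ g_0\in\M,\ \rho(o,g_0(o))\le C_1,\ \|g_0^{-1}(y)\|<r\},
\]
and let $A^+(r)$ be the $r$-neighbourhood of $A(r)$. Then $m_X(A^+(r))\ll r^d$. For an integer $b$ put $r_t(b):=2^{t+b}\psi(2^{t-b})$. The series $\sum_tr_t(b)^d$ converges exactly when the series in \eqref{law} does. We claim that if $b$ is large, in terms of a compact set containing $(h,\xi)$ but independently of $\psi$, then
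\begin{align}
h(\xi)\in W_y(\psi)\setminus G(y)&\ \Longrightarrow\ x_t\in A(r_t(b))\text{ for infinitely many }t\in\N,\label{D1}\\
h(\xi)\in W_y(\psi)&\ \Longleftarrow\ x_t\in A^+(r_t(-b))\text{ for infinitely many }t\in\N.\label{D2}
\end{align}
Indeed, if $hn_\xi a_t=gg_0$ with $g\in G$ and $g_0$ bounded, then
\begin{equation}\label{dict}
L_g\asymp2^t\qquad\text{and}\qquad g(y)=h\big(\xi+2^{-t}g_0^{-1}(y)\big).
\end{equation}
This proves \eqref{D2}. In \eqref{D1} there are infinitely many distinct approximants $g(y)$, and by monotonicity we may take each $g$ with $L_g$ minimal for the given $g(y)$. Then $g(o)$ is within bounded distance of the ray from $o$ to $g(y)$; see \cite[\S2.1]{BGSV}. As $|h(\xi)-g(y)|<1/L_g$, the same holds for the ray from $o$ to $h(\xi)$, to which $hn_\xi a_t(o)$ is asymptotic. So $\rho(o,g^{-1}hn_\xi a_t(o))\le C_1$ for some integer $t$, and \eqref{dict} gives \eqref{D1}.

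There are countably many pairs $(\sigma,\kappa)$, so we may fix one and consider only the $\xi$ in a bounded set which are generic with these parameters.

\medskip\noindent\emph{Convergence.} Put $r_t:=\max\{r_t(b),t^{-2}\}$. Choose $f_t$ with $1_{A(r_t)}\le f_t\le1_{A^+(r_t)}$ and $\|f_t\|\ll t^2$. Every large $t$ equals $T'$ or $T'+1$ for some $T\ge t/2$. Hence the set of $\xi$ for which \eqref{generic} holds at this $T$ and $x_t\in A(r_t)$ has measure $\ll r_t^d+t^22^{-\kappa t/2}$. This is summable, and $G(y)$ is countable, so \eqref{D1} completes this case.

\medskip\noindent\emph{Divergence.} Now put $r_t:=r_t(-b)$. Apply Theorem KT and \eqref{D1}, with $\xi=0$, to the functions $r\mapsto2^{-b'}\psi(2^{b'}r)$ for all large $b'$. This shows that $m_X$-almost every $x$ has $xa_t\in A(r_t)$ infinitely often. By the Borel--Cantelli lemma, this remains true when the $t$ with $r_t<t^{-2}$ are omitted. Put $f_t:=0$ for those $t$, and choose $f_t$ as before for the others.

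Let $T_1:=1$, $T_{l+1}:=T_l+\lceil\kappa T_l/4\rceil$ and $t_l:=T_l'$. Define
\[
F_l(x):=\max_{t_l\le t<t_{l+1}}f_t(xa_{t-t_l}),\qquad\text{so that}\quad\|F_l\|\ll T_l^2\,2^{\kappa T_l/2}.
\]
For almost every $x$ we have $F_l(xa_{t_l})=1$ infinitely often. Hence $\sum_lm_X(F_l)=\infty$. Choose $p$ with $T_{l+p}\ge2T_l$ for all $l$, and a residue class modulo $p$ along which this series diverges.

On each cube of $\cD_{2T_l}$, the function $\xi\mapsto F_l(x_{t_l})$ varies by $O(2^{-T_l/2})$. Let $\mathcal E_l$ be the union of the cubes on which it is everywhere positive. By \eqref{generic},
\[
\mu(\mathcal E_l\,|\,\cD_{T_l})(\xi)\ge m_X(F_l)-O(T_l^2\,2^{-\kappa T_l/2})
\]
for generic $\xi$ and large $l$. Also, $\mathcal E_l$ is a union of cubes of $\cD_{T_{l+p}}$. L\'evy's extension of the Borel--Cantelli lemma \cite[\S12.15]{Wil} states that adapted events occur infinitely often almost everywhere on the set where the sum of their conditional probabilities, given the preceding $\sigma$-algebra, diverges. Applying it along our residue class, we see that almost every generic $\xi$ lies in infinitely many $\mathcal E_l$. Now use \eqref{D2}.
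\end{proof}

\subsection{Completing the proofs}

Let $E'$ be the Borel set of $h$ such that $(h,\xi)$ fails to be generic for a set of $\xi$ of positive measure. By Lemma \ref{transfer}, $E(\mu)\subseteq E'$.

\begin{proof}[Proof of Theorem \ref{crit}]
The set on which a measure has lower local dimension at most $\tau$ has dimension at most $\tau$. So, up to a $\PP$-null set, $\M\times\R^d$ is a countable union of sets $\Omega$ satisfying (A). Lemma \ref{gen} gives $\nu(E')=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) If $\dim E'>D-k-2$, then Frostman's lemma provides a compactly supported probability measure on $E'$ satisfying (B). This contradicts Lemma \ref{gen}. If $\{v:hn_v\in E'\}$ has dimension greater than $d-1$, it carries a compactly supported Frostman measure of exponent greater than $d-1$. The maps $v\mapsto h(\xi+v)$ are locally bi-Lipschitz, so (A) holds and we reach the same contradiction.

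(ii) Here $k=d$. Let $\|w\|=1$, let $p$ be a coordinate of $w$ with a coefficient $\gg1$, and let $Z$ be the set where $|p|\le r^2$ in a bounded part of $\supp\mu$. Take $\lambda:=r^{1/(2d+2)}$. For small $r$, Lemma \ref{spread}(b) shows that $Z[r][\lambda]$ is empty, and then Lemma \ref{spread}(a) gives $\mu(Z)\ll\lambda^{\alpha-d+1}$. Hence, for all small $\beta>0$ and all $w\neq0$, we have $\int\|w(\xi)\|^{-\beta}d\mu\ll\|w\|^{-\beta}$ over any bounded set.

If $\dim E'>0$, take a Frostman measure $\nu$ of positive exponent on a subset of $E'$ of small diameter. By \eqref{gron}, for small $\beta$,
\[
\iint|h(\xi)-h'(\xi)|^{-\beta}\,d\nu(h)\,d\nu(h')<\infty\qquad\text{for $\mu$-almost every }\xi .
\]
So $\nu$ satisfies the hypothesis of Theorem \ref{crit}, whose proof gives the contradiction $\nu(E')=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
It is enough to show that $\PP(\Omega\cap\{h(\xi)\in\Lambda\})=0$ under (A) or (B). The two proofs above then apply with $E'=\{h:h_*\mu(\Lambda)>0\}$.

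Suppose that this probability is positive. By Lemma \ref{cusp}, the event contains an admissible sequence. In \S\ref{noncon}, the finite volume of $X$ and the sets $B_\xi$ served only to prove \eqref{thin}, so it suffices to establish \eqref{thin} directly. The limit set has box dimension $\delta<d$, by \cite{SU,Sul84}. In the notation of Step 2, write $x^\circ=Gg$ with $\rho(o,g(o))=o(T)$. Then $u\in g^{-1}(\Lambda)$, and $g^{-1}$ is $2^{o(T)}$-Lipschitz on $S^d$. So $[u]_{R+J}$ takes at most $2^{\delta(R+J)+o(T)}$ values. If we choose $C_0\ge2$ with $\delta(C_0+1)<dC_0$, then Lemma \ref{info}(a) gives \eqref{thin} for some $c_1>0$. Steps 3 and 4 now yield a contradiction.
\end{proof}

\section{Proof of Theorem \ref{sharp} and a remaining problem}

Let $\Sigma\subseteq S^d$ be the boundary of the given hyperplane, and let $G_0$ be the subgroup of $G$ preserving each of its sides. We first find a set $\Sigma'\subseteq\Sigma$ of full $(d-1)$-dimensional measure such that no measure carried by $\Sigma'$ obeys Khintchine's law. The first case below is the mechanism of the example in \cite[\S4]{BGSV}.

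Suppose that $G_0$ has parabolic elements, or that $G$ has none. Then a distinguished point $y$ for $G_0$ is also distinguished for $G$. Take $\psi(r)=r^{-1}(\log r)^{-1/(d-1)}$ for large $r$. The series in \eqref{law} converges, yet Theorem KT for $G_0$ shows that $\Sigma':=\Sigma\cap W_y(\psi)$ has full measure in $\Sigma$.

Otherwise $G_0$ is cocompact and $G$ has a parabolic fixed point $y$. Rays ending in $\Sigma$ then stay bounded modulo $G$. Take $\psi(r)=r^{-1}(\log r)^{-1/d}$, for which the series diverges. Since $r\psi(r)\to0$, a ray ending in $W_y(\psi)$ penetrates arbitrarily far into the cusp. So $\Sigma\cap W_y(\psi)=\emptyset$ and we may take $\Sigma':=\Sigma$.

The measure $\mu$ of Theorem \ref{sharp} is Ahlfors $k$-regular, hence weakly absolutely $\alpha$-decaying. Let $\Sigma_0$ be the $k$-sphere containing its support, and put
\[
\mathcal Z:=\{h\in\M:\ h(\Sigma_0)\subseteq\Sigma\}.
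\]
In the hyperboloid model, $\Sigma$ corresponds to a unit spacelike vector $e$, and $h\mapsto h^{-1}e$ is a submersion onto the $(d+1)$-dimensional manifold of all such vectors. The condition $h\in\mathcal Z$ says that $h^{-1}e$ lies in the unit sphere of a fixed spacelike subspace of dimension $d-k$. So $\mathcal Z$ is a manifold of dimension $D-k-2$.

The stabiliser of $\Sigma$ in $\M$ preserves $\mathcal Z$ and is transitive on $\Sigma$. Hence, for $\xi\in\Sigma_0$, the map $h\mapsto h(\xi)$ is a submersion from $\mathcal Z$ to $\Sigma$. By Fubini's theorem $h_*\mu(\Sigma')=1$ for almost every $h\in\mathcal Z$, and so $\dim E(\mu)\ge D-k-2$.

For translations, choose $h$ so that $h^{-1}(\Sigma)$ is an affine hyperplane containing the disc. The same argument gives $hn_v\in E(\mu)$ for almost every $v$ parallel to this hyperplane. Together with Theorem \ref{main}, this proves Theorem \ref{sharp}. \qed

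\medskip

Some lattices do not satisfy the hypothesis of Theorem \ref{sharp}. Theorem \ref{main} holds for them, but we have not shown that it is sharp.

\begin{question}
Let $m(G)$ be the largest dimension of a proper subsphere of $S^d$ whose stabiliser in $G$ acts as a lattice on its convex hull, with $m(G)=0$ if there is none of positive dimension. Can $d-1$ be replaced by $m(G)$ in the bound for translations?
\end{question}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{BPS} L. Barreira, Ya. Pesin and J. Schmeling, \emph{Dimension and product structure of hyperbolic measures}, Ann. of Math. 149 (1999), 755--783.

\bibitem{BH} T. B\'enard and W. He, \emph{Effective equidistribution of random walks on simple homogeneous spaces}, arXiv:2511.13512.

\bibitem{BHZ1} T. B\'enard, W. He and H. Zhang, \emph{Khintchine dichotomy for self-similar measures}, J. Amer. Math. Soc. 39 (2026), 587--623.

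\bibitem{BHZ2} T. B\'enard, W. He and H. Zhang, \emph{Khintchine dichotomy and Schmidt estimates for self-similar measures on $\R^d$}, arXiv:2508.09076.

\bibitem{BQ} Y. Benoist and J.-F. Quint, \emph{Mesures stationnaires et ferm\'es invariants des espaces homog\`enes}, Ann. of Math. 174 (2011), 1111--1162.

\bibitem{BDV} V. Beresnevich, D. Dickinson and S. Velani, \emph{Measure theoretic laws for lim sup sets}, Mem. Amer. Math. Soc. 179 (2006), no. 846.

\bibitem{BGSV} V. Beresnevich, A. Ghosh, D. Simmons and S. Velani, \emph{Diophantine approximation in Kleinian groups: singular, extremal, and bad limit points}, arXiv:1610.05964.

\bibitem{BY} V. Beresnevich and L. Yang, \emph{Khintchine's theorem and Diophantine approximation on manifolds}, Acta Math. 231 (2023), 1--30.

\bibitem{CSWZ} A. Cohen, P. Shmerkin, H. Wang and D. Zakharov, \emph{Spread-out Furstenberg sets II: general configurations and fractal restricted projections}, arXiv:2610.13682.

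\bibitem{Hoch} M. Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy in $\R^d$}, arXiv:1503.09043.

\bibitem{KL} O. Khalil and M. Luethi, \emph{Random walks, spectral gaps, and Khintchine's theorem on fractals}, Invent. Math. 232 (2023), 713--831.

\bibitem{KM} D. Kleinbock and G. Margulis, \emph{Logarithm laws for flows on homogeneous spaces}, Invent. Math. 138 (1999), 451--494.

\bibitem{LY} F. Ledrappier and L.-S. Young, \emph{The metric entropy of diffeomorphisms II}, Ann. of Math. 122 (1985), 540--574.

\bibitem{OS} T. Orponen and P. Shmerkin, \emph{Spread-out Furstenberg sets I: the sticky case}, arXiv:2610.13677.

\bibitem{Pat} S. J. Patterson, \emph{Diophantine approximation in Fuchsian groups}, Philos. Trans. Roy. Soc. London Ser. A 282 (1976), 527--563.

\bibitem{Shah} N. Shah, \emph{Limiting distributions of curves under geodesic flow on hyperbolic manifolds}, Duke Math. J. 148 (2009), 251--279.

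\bibitem{Shao} L. Shao, \emph{Khintchine dichotomy for images of self-similar measures and almost random walks}, arXiv:2610.13099.

\bibitem{SU} B. Stratmann and M. Urba\'nski, \emph{The box-counting dimension for geometrically finite Kleinian groups}, Fund. Math. 149 (1996), 83--93.

\bibitem{Sul82} D. Sullivan, \emph{Disjoint spheres, approximation by imaginary quadratic numbers, and the logarithm law for geodesics}, Acta Math. 149 (1982), 215--237.

\bibitem{Sul84} D. Sullivan, \emph{Entropy, Hausdorff measures old and new, and limit sets of geometrically finite Kleinian groups}, Acta Math. 153 (1984), 259--277.

\bibitem{Wil} D. Williams, \emph{Probability with Martingales}, Cambridge University Press, 1991.

\end{thebibliography}
}

\end{document}
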